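\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tan}{Tan}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
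\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\bb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}

\title{A short proof of the Horn conditions for quiver subrepresentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldoni, Vergne and Walter found a recursion that decides which Schubert
varieties contain a subrepresentation of every representation of a quiver.
We give a short, self-contained proof of their theorem, in its refined form.
It rests on one observation: if a general point of a degeneracy locus has two
general subrepresentations in the prescribed position, then their intersection
defines the same locus. This replaces both the computation of generic $\Ext$
groups and the Harder--Narasimhan argument of the earlier proofs.
\end{abstract}

\maketitle

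\section{Introduction}\label{sec:intro}

Throughout, $Q=(Q_0,Q_1)$ denotes a finite quiver; loops, oriented cycles and
parallel arrows may all occur. A \emph{representation} of $Q$ on a family
$\CV=(V_x)_{x\in Q_0}$ of finite-dimensional complex vector spaces is an
element $v=(v_a)$ of
\[
  \CH_Q(\CV)\coloneqq\bigoplus_{a\colon x\to y}\Hom(V_x,V_y).
\]
A family of subspaces $\CS=(S_x)\subseteq\CV$ is a \emph{subrepresentation}
of $v$, in symbols $v\CS\subseteq\CS$, if $v_aS_x\subseteq S_y$ for all arrows
$a\colon x\to y$. Schofield~\cite{Sch} determined the dimension vectors of the
subrepresentations of a general $v$. Baldoni--Vergne--Walter~\cite{BVW}
determined their possible positions relative to fixed flags. The purpose of
this article is to give a simpler proof of the latter result.

\subsection{Schubert positions and the Horn criterion}

Suppose that each $V_x$ carries a filtration
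$0=F_x(0)\subseteq F_x(1)\subseteq\dots\subseteq V_x$. Subspaces and quotients
are always given the induced filtrations $F_x(i)\cap S_x$ and
$(F_x(i)+S_x)/S_x$. Let $\bb(\CV)\subseteq\bigoplus_x\End(V_x)$ be the algebra
of endomorphisms that preserve the filtrations, and let $B(\CV)$ be its group
of units. In~\cite{BVW} the filtrations are complete, so that $B(\CV)$ is a
Borel subgroup. We will not need this assumption.

The orbit of $\CS$ under $B(\CV)$ in $\prod_x\Gr(\dim S_x,V_x)$ is denoted by
$\Om^0(\CS,\CV)$. There are finitely many such orbits, since $B(\CV)$ contains
a Borel subgroup. The closure $\Om(\CS,\CV)$ is the \emph{Schubert variety}
of $\CS$. We put
\begin{align*}
  \Om(\CS,\CV)_v&\coloneqq\{\CS'\in\Om(\CS,\CV): v\CS'\subseteq\CS'\},\\
  \edim(\CS,\CV)&\coloneqq\dim\Om(\CS,\CV)
     -\sum_{a\colon x\to y}\dim S_x\cdot\dim(V_y/S_y),
\end{align*}
and call the latter number the \emph{expected dimension}. The family $\CS$ is
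\emph{$Q$-intersecting} in $\CV$, written $\CS\subseteq_Q\CV$, if
$\Om(\CS,\CV)_v\neq\emptyset$ for all $v\in\CH_Q(\CV)$. The symbol
$\CS\subset_Q\CV$ means that moreover $\CS\neq\CV$. Finally, $P_Q(\CV)$ is the
set of all $\CS\subseteq\CV$ such that $\Om(\CS,\CV)_v$ has exactly one element
for generic $v$.

The following statement combines the main theorem of~\cite{BVW} (Theorem~1.1
there) with its refinement (Theorem~6.1 there).

\begin{theorem}[Baldoni--Vergne--Walter]\label{thm:main}
For any $\CS\subseteq\CV$, we have $\CS\subseteq_Q\CV$ if and only if
\begin{enumerate}
\item[\textup{(A)}] $\edim(\CS,\CV)\geq0$, and
\item[\textup{(B)}] $\CT\subset_Q\CV$ whenever $\CT\subset_Q\CS$.
\end{enumerate}
The equivalence remains true if \textup{(B)} is weakened to
\begin{enumerate}
\item[\textup{(B$'$)}] $\CT\subset_Q\CV$ whenever $\CT\in P_Q(\CS)$ and
$\CT\neq\CS$.
\end{enumerate}
\end{theorem}

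\subsection{A reduction theorem}

Our approach is to study the \emph{degeneracy locus}
\[
  Z(\CS)\coloneqq\{v\in\CH_Q(\CV):\Om(\CS,\CV)_v\neq\emptyset\}.
\]
By definition, $\CS\subseteq_Q\CV$ means that $Z(\CS)=\CH_Q(\CV)$. A dimension
count gives $\codim Z(\CS)\geq-\edim(\CS,\CV)$, and the whole difficulty is
that this inequality can be strict. We show that equality can always be reached
by shrinking $\CS$ while keeping the locus fixed.

\begin{theorem}\label{thm:reduction}
For any $\CS\subseteq\CV$ there exists $\CT\in P_Q(\CS)$ such that
\[
  Z(\CT)=Z(\CS)\qquad\text{and}\qquad\edim(\CT,\CV)=-\codim Z(\CS).
\]
Moreover, a generic $v\in Z(\CS)$ has exactly one subrepresentation in
$\Om(\CT,\CV)$.
\end{theorem}

If $\CS$ is not $Q$-intersecting, then this $\CT$ has negative expected
dimension and so violates (A) or (B$'$). To find $\CT$, we take a smallest
$\CT\subseteq_Q\CS$ with $Z(\CT)=Z(\CS)$. If a generic point of the locus had
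two subrepresentations in position $\CT$, then intersecting them would produce
a smaller family with the same locus. This last assertion, made precise in
Proposition~\ref{prp:key}, is the only step that is not routine. It is proved
by comparing three spaces of $4\times4$ block matrices.

\subsection{Example}

We borrow the example of \cite[Section~1.2]{BVW}. The quiver has arrows
$1\to2\to4$ and $1\to3\to4$, the spaces $\CV=(\C^2,\C^3,\C^3,\C^2)$ carry their
standard flags, and
\[
  \CS=(\C e_1,\ \C e_2\oplus\C e_3,\ \C e_1\oplus\C e_2,\ \C^2).
\]
In $\Om(\CS,\CV)$ only the second subspace moves, and it is an arbitrary plane.
Hence $Z(\CS)$ is the hyperplane $\{v_{1\to3}e_1\in\C e_1\oplus\C e_2\}$,
although $\edim(\CS,\CV)=0$. For generic $v\in Z(\CS)$, the variety
$\Om(\CS,\CV)_v$ is the pencil of planes through $v_{1\to2}e_1$. Two of these
planes meet in the line spanned by that vector. The intersection of the two
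subrepresentations is therefore in the orbit of
\[
  \CT=(\C e_1,\ \C e_3,\ \C e_1\oplus\C e_2,\ \C^2).
\]
As predicted, $Z(\CT)=Z(\CS)$ and $\edim(\CT,\CV)=2-(2+1)=-1$.

\subsection{Relation to earlier work}

Theorem~\ref{thm:main} extends the recursion for intersections of Schubert
varieties that goes back to Horn~\cite{Horn}. That recursion follows from work
of Klyachko~\cite{Kly} and Knutson--Tao~\cite{KT}, and it was proved
geometrically by Belkale~\cite{Bel}.

The proof in~\cite{BVW} has three stages. First, $Q$-intersection is translated
into the vanishing of a generic filtered $\Ext$ group. Second, the dimension of
that group is computed by an induction over kernels of generic homomorphisms,
in the manner of Schofield. Third, a slope argument of Harder--Narasimhan type,
adapted from Belkale, converts the outcome into conditions (B) and (B$'$).
Bertozzi--Reineke~\cite{BR} obtain the criterion given by the first two stages
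by applying Schofield's theorem to a larger quiver; the third stage is then
still required. In the case of Grassmannians, Belkale's proof was shortened by
Sherman~\cite{She}, see also Berline--Vergne--Walter~\cite{BeVW}. That version
also uses both generic kernels and slopes.

The proof below uses no homomorphisms between representations, no $\Ext$ groups
and no slopes, and it does not appeal to the theorems of Schofield or Belkale.
Apart from basic dimension theory, its only input is generic smoothness. The
refinement (B$'$) comes out of the same argument as (B).

Several ingredients have precedents. Section~\ref{sec:loci} is standard (compare
\cite[Section~3]{Sch} and \cite[Sections~3--4]{BVW}), as is the use of the
differential in Section~\ref{sec:transverse}; we include the proofs. For trivial
filtrations, the loci $Z(\CS)$ are the quiver determinantal varieties studied by
Fei~\cite{Fei}, who already considers the intersection of two
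subrepresentations of a general point. Sums and intersections of
subrepresentations are also familiar from the uniqueness of the
Harder--Narasimhan filtration. Finally, the idea that two decompositions of one
smooth point both contribute to its tangent space is modeled on the use of
Terracini's lemma for secant varieties, as in Chiantini--Ciliberto~\cite{CC}.
To our knowledge, Proposition~\ref{prp:key} and its use for the Horn recursion
are new.

\subsection{Notation and conventions}

Sums, intersections and quotients of families are formed vertex by vertex, and
$d(\CS)=\sum_x\dim S_x$. Topological terms refer to the Zariski topology. A
property holds for a \emph{generic} point of an irreducible variety if it holds
on a nonempty open subset.

We abbreviate $H=\CH_Q(\CV)$, $B=B(\CV)$ and $\bb=\bb(\CV)$. The group $B$ acts
on $H$ by $(b\cdot v)_a=b_yv_ab_x^{-1}$, and its Lie algebra $\bb$ acts by
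$[\xi,v]_a=\xi_yv_a-v_a\xi_x$, where $a\colon x\to y$. For $\CT\subseteq\CV$,
the stabilizer $B_\CT\subseteq B$ is the group of units of the algebra
$\bb_\CT=\{\xi\in\bb:\xi\CT\subseteq\CT\}$. Being open in $\bb_\CT$, it is
connected and has Lie algebra~$\bb_\CT$.

\section{Degeneracy loci and expected dimensions}\label{sec:loci}

For $\CS\subseteq\CV$, consider the linear space and the incidence variety
\[
  X(\CS)\coloneqq\{v\in H:v\CS\subseteq\CS\},\qquad
  \II(\CS)\coloneqq\{(\CS',v)\in\Om(\CS,\CV)\times H: v\in X(\CS')\}.
\]
The projection $q\colon\II(\CS)\to H$ has image $Z(\CS)$ and fibers
$\Om(\CS,\CV)_v$.

\begin{lemma}\label{lem:loci}
Let $\CS\subseteq\CV$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\II(\CS)$ is irreducible of dimension $\dim H+\edim(\CS,\CV)$.
\item $Z(\CS)$ is closed and irreducible, and
$Z(\CS)=\overline{B\cdot X(\CS)}$.
\item A $B$-invariant property that holds for generic $v\in Z(\CS)$ also holds
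for generic $v\in X(\CS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $\II(\CS)$ is a vector bundle over $\Om(\CS,\CV)$ whose fibers have
codimension $\sum_{a\colon x\to y}\dim S_x\cdot\dim(V_y/S_y)$ in $H$. This
gives (a). The map $q$ is proper, and it sends the dense part of $\II(\CS)$
lying over $\Om^0(\CS,\CV)$ onto $B\cdot X(\CS)$. This gives (b). In (c), the
property holds on a nonempty open set $O\subseteq Z(\CS)$, and hence on the
open set $B\cdot O$. The latter meets $X(\CS)$ by (b).
\end{proof}

By (b), every member of $P_Q(\CV)$ is $Q$-intersecting. By (a), it has expected
dimension zero.

\begin{lemma}\label{lem:split}
Let $\CS\subseteq\CV$. Every element of $B(\CS)$ extends to an element of $B$.
Every element of $\bb(\CV/\CS)$ is induced by some $\xi\in\bb$ with $\xi\CS=0$.
\end{lemma}

\begin{proof}
We may work at a single vertex. Choose successively subspaces
$W(1)\subseteq W(2)\subseteq\cdots$ with $F(i)=(F(i)\cap S)\oplus W(i)$, and
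let $W$ be the last one. Then $V=S\oplus W$ as filtered spaces, and $W\to V/S$
is an isomorphism of filtered spaces. Now extend by the identity on $W$ in the
first case, and by zero on $S$ in the second.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $\CT\subseteq_Q\CS\subseteq\CV$, then $Z(\CS)\subseteq Z(\CT)$. In
particular, $\subseteq_Q$ is transitive.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:split} gives $\Om(\CT,\CS)\subseteq\Om(\CT,\CV)$. Therefore
\begin{equation}\label{eq:fibers}
  \emptyset\neq\Om(\CT,\CS)_{v|_\CS}\subseteq\Om(\CT,\CV)_v
  \qquad\text{for all }v\in X(\CS).
\end{equation}
So the closed $B$-stable set $Z(\CT)$ contains $X(\CS)$, and hence $Z(\CS)$.
\end{proof}

\section{Transverse representations}\label{sec:transverse}

In this section we specify how general our representations have to be. We use
generic smoothness in the following form \cite[Section~III.10]{Har}. Let $f$ be
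a morphism between smooth irreducible complex varieties. Then the rank of $df$
is everywhere at most the dimension of the closure of the image of $f$, with
equality at a generic point. Moreover, $df$ is surjective at all points of the
(possibly empty) fiber over a generic point of the target.

Let $G\subseteq B$ be a closed connected subgroup with Lie algebra $\fg$, and
let $E\subseteq H$ be a linear subspace. The differential of the action map
$G\times E\to H$ at $(g,v)$ has image $g\cdot(E+[\fg,v])$. Thus
\begin{equation}\label{eq:rank}
  \dim\bigl(E+[\fg,v]\bigr)\leq\dim\overline{G\cdot E}
  \quad\text{for all $v\in E$, with equality for generic $v\in E$.}
\end{equation}

\begin{definition}[Transverse representation]
We call $v\in\CH_Q(\CV)$ \emph{transverse} if
\[
  X(\CU)+[\bb(\CV),v]=\CH_Q(\CV)
  \qquad\text{for every subrepresentation $\CU$ of $v$.}
\]
\end{definition}

This notion makes sense on any filtered family. We will apply it on $\CS$ and
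on $\CV/\CS$.

\begin{lemma}\label{lem:transverse}
A generic representation is transverse. Every subrepresentation of a transverse
representation is $Q$-intersecting.
\end{lemma}

\begin{proof}
Choose a representative $\CU$ of each of the finitely many $B$-orbits of
families of subspaces. For generic $v\in H$, each of the maps
$B\times X(\CU)\to H$ has surjective differential at all points over $v$. If
$b\CU$ is a subrepresentation of $v$, then $(b,b^{-1}\cdot v)$ is such a point,
and the image of the differential there is $X(b\CU)+[\bb,v]$. This proves the
first assertion. The second follows from \eqref{eq:rank} with $G=B$ and
$E=X(\CU)$, together with Lemma~\ref{lem:loci}(b).
\end{proof}

\begin{definition}[Good pair]
A pair $(\CS',v)\in\II(\CS)$ is \emph{good} if $\CS'\in\Om^0(\CS,\CV)$, the
point $v$ is a smooth point of $Z(\CS)$, and the representations induced by $v$
on $\CS'$ and on $\CV/\CS'$ are transverse.
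\end{definition}

\begin{lemma}\label{lem:good}
The set of good pairs is $B$-stable and contains a nonempty open subset of
$\II(\CS)$.
\end{lemma}

\begin{proof}
The set is $B$-stable because each $b\in B$ preserves $Z(\CS)$ and induces
filtered isomorphisms $\CS'\to b\CS'$ and $\CV/\CS'\to\CV/b\CS'$. The linear
map $X(\CS)\to\CH_Q(\CS)\oplus\CH_Q(\CV/\CS)$ is onto. So
Lemmas~\ref{lem:transverse} and~\ref{lem:loci}(c) show that $(\CS,v)$ is good
for generic $v\in X(\CS)$. It remains to note that the map
$B\times X(\CS)\to\II(\CS)$, $(b,v)\mapsto(b\CS,b\cdot v)$, is dominant.
\end{proof}

\section{Intersection of two subrepresentations}\label{sec:key}

We come to the central step.

\begin{proposition}\label{prp:key}
Let $(\CS_1,v)$ and $(\CS_2,v)$ be good pairs in $\II(\CS)$ with the same $v$,
and let $\CT=\CS_1\cap\CS_2$. Then $\CT\subseteq_Q\CS_1$ and $Z(\CT)=Z(\CS)$.
\end{proposition}

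\begin{proof}
Write $Z=Z(\CS)=Z(\CS_1)=Z(\CS_2)$. Since $\CT$ is a subrepresentation of the
transverse representation $v|_{\CS_1}$, we have $\CT\subseteq_Q\CS_1$. Hence
$Z\subseteq Z(\CT)$ by Lemma~\ref{lem:monotone}. Both sets are closed and
irreducible, so it suffices to show that $\dim Z(\CT)\leq\dim Z$.

Put $\CU=\CS_1+\CS_2$, and consider the linear spaces
\[
  L=X(\CS_1)\cap X(\CS_2),\qquad M=X(\CT)\cap X(\CU),\qquad
  Y=X(\CS_1)+X(\CS_2).
\]
Choose a decomposition of families of vector spaces
$\CV=\CT\oplus\CA_1\oplus\CA_2\oplus\CC$ with $\CS_i=\CT\oplus\CA_i$. It need
not be compatible with the filtrations. Each $X(\CS_i)$ is defined by the
vanishing of four blocks, and at every arrow we find
\[
  L=\begin{pmatrix}*&*&*&*\\0&*&0&*\\0&0&*&*\\0&0&0&*\end{pmatrix},\qquad
  M=\begin{pmatrix}*&*&*&*\\0&*&*&*\\0&*&*&*\\0&0&0&*\end{pmatrix},\qquad
  Y=\begin{pmatrix}*&*&*&*\\{*}&*&*&*\\{*}&*&*&*\\0&*&*&*\end{pmatrix}.
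\]
Let $N=\{n\in H:n\CT=0,\ n\CV\subseteq\CU\}$, the space of matrices whose first
column and last row vanish. We read off that
\begin{equation}\label{eq:blocks}
  v\in L\subseteq M\subseteq X(\CT)\subseteq Y=\{u\in H:u\CT\subseteq\CU\},
  \qquad M=L+N.
\end{equation}
The desired inequality is a consequence of the following two claims.

\begin{claim}\label{claim:upper}
$\dim\overline{B\cdot M}\leq\dim Z$.
\end{claim}

\begin{claim}\label{claim:dense}
$Z(\CT)\subseteq\overline{B\cdot M}$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:upper}.}
Let $\ell\in L$ be a smooth point of $Z$. The linear spaces $X(\CS_1)$ and
$X(\CS_2)$ and the orbit $B\cdot\ell$ all lie in $Z$ and pass through $\ell$.
Thus the tangent space satisfies
\[
  Y+[\bb,\ell]\subseteq\Tan_\ell Z.
\]
For $n\in N$ and $\xi\in\bb$ we have $[\xi,n]\CT=n\xi\CT\subseteq\CU$, that is,
$[\xi,n]\in Y$. Consequently,
\[
  M+[\bb,\ell+n]\subseteq Y+[\bb,\ell]\subseteq\Tan_\ell Z,
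\]
and the last space has dimension $\dim Z$. The points of $L$ at which $Z$ is
smooth form an open subset of $L$, which contains $v$. Since $M=L+N$, a generic
element of $M$ is therefore of the form $\ell+n$ just considered. Now apply the
equality case of \eqref{eq:rank} with $G=B$ and $E=M$.

\medskip
\noindent\emph{Proof of Claim~\ref{claim:dense}.}
Let $u\in X(\CS_i)$, where $i=1$ or $2$, and let bars denote induced maps on
$\CV/\CS_i$. The family $\CU/\CS_i$ is a subrepresentation of the transverse
representation $\bar v$. So there exists $\bar\xi\in\bb(\CV/\CS_i)$ such that
$\bar u-[\bar\xi,\bar v]$ preserves $\CU/\CS_i$. By Lemma~\ref{lem:split},
$\bar\xi$ lifts to some $\xi\in\bb$ with $\xi\CS_i=0$. Then $\xi\in\bb_\CT$,
and $u-[\xi,v]$ preserves $\CU$. In view of \eqref{eq:blocks}, this proves that
\[
  X(\CT)\subseteq X(\CS_1)+X(\CS_2)\subseteq X(\CU)+[\bb_\CT,v].
\]
As $[\bb_\CT,v]\subseteq X(\CT)$, it follows that $X(\CT)=M+[\bb_\CT,v]$. By
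\eqref{eq:rank} with $G=B_\CT$ and $E=M$, the subset $B_\CT\cdot M$ of $X(\CT)$
is dense. Thus the closed $B$-stable set $\overline{B\cdot M}$ contains
$X(\CT)$, and hence $Z(\CT)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Write $Z=Z(\CS)$. Among all $\CT\subseteq_Q\CS$ with $Z(\CT)=Z$, of which $\CS$
is one, choose $\CT$ with $d(\CT)$ minimal.

We first show that $q\colon\II(\CT)\to Z$ is injective on good pairs. Let
$(\CT_1,v)$ and $(\CT_2,v)$ be good. After acting by $B$, we may suppose that
$\CT_1=\CT$. Proposition~\ref{prp:key} gives $\CT\cap\CT_2\subseteq_Q\CT$ and
$Z(\CT\cap\CT_2)=Z$. By transitivity, $\CT\cap\CT_2\subseteq_Q\CS$. Minimality
forces $\CT\cap\CT_2=\CT$, and so $\CT_2=\CT$.

By Lemma~\ref{lem:good}, the surjection $q$ is thus injective on a nonempty
open subset $O$ of the irreducible variety $\II(\CT)$. Hence
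\[
  \dim Z=\dim\II(\CT)=\dim H+\edim(\CT,\CV),
\]
which is the asserted formula. The complement of $O$ has dimension less than
$\dim Z$, so its image is not dense in $Z$. Therefore $\Om(\CT,\CV)_v$ is a
single point for generic $v\in Z$.

By Lemma~\ref{lem:loci}(c), the same holds for generic $v\in X(\CS)$. For such
$v$, \eqref{eq:fibers} shows that $\Om(\CT,\CS)_{v|_\CS}$ is a single point.
The restriction map $X(\CS)\to\CH_Q(\CS)$ is a linear surjection, hence open,
and we conclude that $\CT\in P_Q(\CS)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\CS\subseteq_Q\CV$, then $\II(\CS)$ maps onto $H$. So (A) follows from
Lemma~\ref{lem:loci}(a), and (B) from Lemma~\ref{lem:monotone}. Next, (B)
implies (B$'$), as the members of $P_Q(\CS)$ are $Q$-intersecting in $\CS$.

Now suppose that $\CS$ is not $Q$-intersecting in $\CV$. Then
$\codim Z(\CS)>0$, and Theorem~\ref{thm:reduction} provides $\CT\in P_Q(\CS)$
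with $\edim(\CT,\CV)<0$ and $Z(\CT)\neq H$. If $\CT=\CS$, then (A) fails.
Otherwise (B$'$) fails.
\end{proof}

\begin{remark}\label{rem:balanced}
The further sharpening in \cite[Remark~6.8]{BVW} is obtained as follows. Given
$A\subseteq Q_1$, call a family \emph{$A$-balanced} if it has the same
dimension at both ends of every arrow in $A$. \emph{If $\CV$ and $\CS$ are
$A$-balanced, then $\CT$ in Theorem~\ref{thm:reduction} can be chosen
$A$-balanced}, so only such $\CT$ are needed in (B$'$).

Indeed, minimize $d(\CT)$ over $A$-balanced families only, and use only those
good pairs $(\CT',v)\in\II(\CT)$ for which $v_a$ is invertible for all
$a\in A$. This extra condition is open and $B$-invariant. It is satisfied
somewhere because $\CT$ and $\CV$ are $A$-balanced. For two such pairs
$(\CT_i,v)$ and an arrow $a\colon x\to y$ in $A$, the isomorphism $v_a$ maps
$(\CT_i)_x$ onto $(\CT_i)_y$ for $i=1,2$. Hence $\CT_1\cap\CT_2$ is again
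$A$-balanced, and the rest of the proof is unchanged.
\end{remark}

\section{Numerical Horn conditions}\label{sec:horn}

We finish by recording the numerical forms of the criterion.

\begin{corollary}\label{cor:horn}
For $\CS\subseteq\CV$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\CS\subseteq_Q\CV$;
\item $\edim(\CT,\CV)\geq0$ for all $\CT\subseteq_Q\CS$;
\item $\edim(\CT,\CV)\geq0$ for all $\CT\subseteq_Q\CS$ with
$\edim(\CT,\CS)=0$;
\item $\edim(\CT,\CV)\geq0$ for all $\CT\in P_Q(\CS)$.
\end{enumerate}
If $\CV$ and $\CS$ are $A$-balanced, it suffices to test $A$-balanced $\CT$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:monotone} and~\ref{lem:loci}(a) show that (1) implies (2). The
sets of families tested in (2), (3) and (4) decrease. Finally, (4) implies (1)
by Theorem~\ref{thm:reduction}, or by Remark~\ref{rem:balanced} in the balanced
case.
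\end{proof}

For $\CS\neq\CV$, conditions (2) and (3) are recursions on $d(\CV)$. They give
Theorems~1.2 and~7.2 of~\cite{BVW}, respectively.

\subsection{Complete flags}

Let $V_x=\C^{n_x}$ with its standard flag. The $B$-orbits are indexed by
families $\CK$ of subsets
$K_x=\{K_x(1)<\dots<K_x(k_x)\}\subseteq\{1,\dots,n_x\}$, and the orbit indexed
by $\CK$ has dimension $\sum_{x,j}(K_x(j)-j)$. By Corollary~\ref{cor:horn},
$\CK$ is $Q$-intersecting if and only if
\begin{equation}\label{eq:horn}
  \sum_{x\in Q_0}\sum_{j=1}^{l_x}\bigl(K_x(L_x(j))-j\bigr)
  \geq\sum_{a\colon x\to y}l_x(n_y-l_y)
\end{equation}
for every $Q$-intersecting family $\CL$ of subsets
$L_x\subseteq\{1,\dots,k_x\}$, where $l_x=|L_x|$.

Now take the quiver with arrows $x\to s+1$ for $x=1,\dots,s$, with all $n_x=n$
and all $k_x=r$, and let $\Omega_x\subseteq\Gr(r,n)$ be the Schubert variety of
$K_x$. When the maps $v_x\colon V_x\to V_{s+1}$ are invertible, the fiber of
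$q$ over $v$ is identified with
$v_1\Omega_1\cap\dots\cap v_s\Omega_s\cap\Omega_{s+1}$. Choosing $A=Q_1$
in~(4), we recover Belkale's criterion~\cite{Bel}: general translates of the
$\Omega_x$ meet if and only if \eqref{eq:horn} holds for all $1\leq l\leq r$
and all tuples $\CL$ of $l$-element subsets whose Schubert varieties in
$\Gr(l,r)$, in general position, meet in exactly one point.

\subsection{Trivial filtrations}

If every filtration is $0\subseteq V_x$, then the $B$-orbits are indexed by
dimension vectors. We write $\alpha\leq_Q n$ if all representations of
dimension $n$ have a subrepresentation of dimension $\alpha$. The expected
dimension becomes $\langle\alpha,n-\alpha\rangle$, where
$\langle\alpha,\beta\rangle=\sum_x\alpha_x\beta_x
-\sum_{a\colon x\to y}\alpha_x\beta_y$ is the Euler form.
Corollary~\ref{cor:horn} says that, for $\alpha\leq n$,
\[
  \alpha\leq_Q n\quad\Longleftrightarrow\quad
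  \langle\beta,n-\beta\rangle\geq0\ \text{ for all }\beta\leq_Q\alpha.
\]
It is enough to test those $\beta$ for which a generic representation of
dimension $\alpha$ has a unique subrepresentation of dimension $\beta$. In this
way Theorem~\ref{thm:main} and Corollary~\ref{cor:horn} also contain the
variants of Schofield's criterion in \cite[Theorems~1.3, 1.4 and~6.9]{BVW}.

\end{document}
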